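\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={6.5in,8.75in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sK}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ave}[1]{\langle #1\rangle}

\title{Trapping, Leakage and the Return of Tori in the K\"uppers-Lortz State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mullowney, Julien and Meiss observed numerically that invariant tori dominate a kinematic model of the K\"uppers-Lortz state when the roll switching time $T$ is small. We determine the limit $T\to0$ rigorously, for every tilt of the rolls and every periodic waveform with equal means and nonzero enclosed area. The set of tracers trapped in a hexagonal cell converges in measure to an explicit region, defined by the time integral of the triple product of the three roll fields. Invariant tori fill this region up to a vanishing volume, provided $T$ avoids a set whose density at zero vanishes to infinite order. The rest of the cell has positive volume and leaks out, however small $T$ is. For small tilt we obtain the linked toroidal and poloidal families. We also show that tori return at arbitrarily large $T$ for every tilt other than $\pm30^\circ$, and that rapid switching gives ballistic transport when one roll acts longer than the other two together.
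\end{abstract}

\section{Introduction}

\textbf{When three convection rolls at $120^\circ$ take turns rapidly, a tracer nearly follows the closed streamlines of a steady hexagonal pattern. Its fate is decided by a slow drift from one streamline to the next. We compute this drift and prove that it divides each cell into two parts of positive volume. One is nearly filled by invariant tori, and the other empties into the neighboring cells. The same mechanism creates small families of tori at very long switching times, and open channels when the rolls are unbalanced.}

Since Aref's blinking vortex \cite{Aref}, the alternation of integrable flows has been a standard model of laminar mixing. Rotating convection alternates spontaneously, through the instability of K\"uppers and Lortz \cite{KL}. Mullowney, Julien and Meiss \cite{MJM} modeled the resulting state by three tilted rolls, each active for a time $T$. For small $T$ their computations show a toroidal family of tori linked with six poloidal families. For untilted rolls no tori were visible beyond $T\approx1.81$, and the unbounded orbits appeared to diffuse normally. To our knowledge, not even the existence of one of these tori has been proved.

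Two bodies of work bear on the problem. The first concerns perturbations of flows with closed streamlines, for which the flux of the perturbation through a streamline is an adiabatic invariant \cite{BM,NV,VNM}. It is known from these works and from \cite{NSV} that drift into a separatrix can affect a region that does not shrink with the perturbation. We use both ideas. The second is KAM theory for volume-preserving maps \cite{CS,Xia}. The closest theorem, due to Vaidya and Mezi\'c \cite{VM}, treats one frequency of order one and one slow frequency under a convexity condition. In our problem both frequencies vanish with $T$, and neither is known in closed form. We avoid a twist condition by taking the nondegeneracy from the parameter $T$, in the spirit of \cite{BHS}.

We begin in \S\ref{model} by reducing the flux to a triple product, and in \S\ref{geometry} we follow it up to the cell walls. The main result, Theorem~\ref{main} in \S\ref{results}, identifies the limiting trapped set. It needs two complementary arguments: a KAM construction, and a proof that tracers that drift to a wall do cross it. We then treat the linked families, long switching times and ballistic transport. Regular regions at large parameter values are familiar for the standard map \cite{Duarte}, and toroidal bubbles in three-dimensional maps are studied in \cite{DM,MMSV}. Ours arise from a simultaneous resonance of the three rolls.

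\section{Roll Model and Period Map}\label{model}

Let $\xi=(x,y)$ and $|z|<\pi/2$. Let $k_1=(0,1)$, and let $k_2,k_3$ be its rotations by $120^\circ$ and $240^\circ$. Put $\theta_j=k_j\cdot\xi$, $s_j=\sin\theta_j$ and $c_j=\cos\theta_j$, so that $\sum\theta_j=0$. The rolls of \cite{MJM}, with tilt $|\eta|<\pi/2$, are
\[
u_j=-\big(s_j\sin z\;Mk_j,\ c_j\cos z\big),\qquad
M=\begin{pmatrix}1&\tan\eta\\-\tan\eta&1\end{pmatrix}.
\]
We study the time-one map $f_T$ of
\begin{equation}\label{ode}
(\dot\xi,\dot z)=T\sum_{j=1}^3A_j(t)\,u_j ,
\end{equation}
where the amplitudes are bounded, measurable and one-periodic, with means $a_j\ge0$. When the rolls act one after another, $f_T$ is the \emph{blinking roll map} with activation times $a_jT$. We allow either cyclic order, so $a=(1,1,1)$ includes the map of \cite{MJM}. Define
\[
\kappa_{ij}=\frac12\iint_{0<t'<t<1}\big(A_i(t')A_j(t)-A_j(t')A_i(t)\big)\,dt'dt,\qquad
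\kappa=a_1\kappa_{23}+a_2\kappa_{31}+a_3\kappa_{12}.
\]
This is $|a|$ times the signed area enclosed by the projection of $\int_0^tA$ on the plane $a^\perp$. \emph{We assume throughout that $\kappa\ne0$.} Blinking rolls have $\kappa=\pm a_1a_2a_3/2$. Overlapping amplitudes also qualify whenever this projected curve is simple.

Write $[u,v]=(u\cdot\nabla)v-(v\cdot\nabla)u$. Two Picard iterations give
\begin{equation}\label{magnus}
f_T=\exp(TX_0+T^2X_1)+O(T^3),\qquad X_0=\sum a_ju_j,\qquad X_1=\sum_{i<j}\kappa_{ij}[u_i,u_j].
\end{equation}
By incompressibility, $X_1=\nabla\times w$ with $w=-\sum_{i<j}\kappa_{ij}\,u_i\times u_j$. The flux of $X_1$ through a closed orbit of $X_0$ is therefore
\begin{equation}\label{flux}
J=\oint w\cdot X_0\,dt=-\kappa\oint\det(u_1,u_2,u_3)\,dt .
\end{equation}
Equations \eqref{magnus} and \eqref{flux} hold for any three divergence-free fields. For the rolls, expanding $\cos(\theta_1+\theta_2+\theta_3)=1$ gives $s_1s_2c_3+s_2s_3c_1+s_3s_1c_2=c_1c_2c_3-1$, whence
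\begin{equation}\label{det}
\det(u_1,u_2,u_3)=\tfrac{\sqrt3}{2}\sec^2\!\eta\;D\sin^2z\cos z,\qquad D=1-c_1c_2c_3\ge0 .
\end{equation}
The function $D$ vanishes only at the isolated points where $s_1=s_2=s_3=0$.

We recall why $J$ governs the drift. Suppose an open set is filled by closed orbits $\gamma_p$ of $X_0$, each meeting an analytic transversal $\Sigma$ in one point $p$. Let $P(p)$ be the period and $\varpi=\iota_{X_0}\vol|_\Sigma$, so that $\vol=dt\wedge\varpi$. Project $X_1$ to $\Sigma$ along the orbits, and let $v(p)$ be the time integral of this projection over $\gamma_p$. The first variation of the circulation is $\delta J=\oint\vol(X_0,X_1,\delta\gamma)\,dt$, that is,
\begin{equation}\label{ham}
dJ=\iota_v\varpi .
\end{equation}

A \emph{shell} is the union of the orbits through a compact annulus in $\Sigma$ that is foliated by closed level curves of $J$, with $dJ\neq0$. Call $E\subset(0,\infty)$ \emph{thin} if $|E\cap(0,\delta)|=O(\delta^N)$ for every $N$. The following is proved in Appendices \ref{normal} and \ref{kam}.

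\begin{proposition}\label{tori}
Let $f_\ep=\exp(\ep X_0+\ep^2X_1)+O(\ep^3)$ be volume preserving and jointly analytic in position and $\ep$, on a domain in $\mathbb R^3$ or in its quotient by a translation. Consider a shell whose level tori bound compact regions in that domain.
\begin{itemize}
\item[(i)] For every $N$ and all small $\ep>0$, orbits starting in the shell stay within $O(\ep)$ of their initial level torus for $\ep^{-N}$ iterates.
\item[(ii)] As $\ep\to0$ outside a thin set, analytic invariant tori cover the shell up to volume $o(1)$. Each is within $O(\ep)$ of a level torus. On each, $f_\ep$ is conjugate to a Diophantine rotation by $(\ep\omega_1+O(\ep^2),\ \ep^2\omega_2+O(\ep^3))$, with $\omega_1,\omega_2$ bounded away from zero. The second angle runs along the level curve of $J$.
\end{itemize}
\end{proposition}

\section{Geometry}\label{geometry}

Put $\phi=\sum a_jc_j$ and $V=M\nabla\phi$. Then
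\[
X_0=(V\sin z,\ -\phi\cos z),\qquad \nabla\cdot V=-\phi,\qquad V\cdot\nabla\phi=|\nabla\phi|^2 .
\]
Until \S\ref{transport} we take $a=(1,1,1)$.

The critical points of $\phi$ satisfy $s_1=s_2=s_3$. They are maxima $\phi=3$ at the centers of the hexagonal tiling, saddles $\phi=-1$ at the midpoints of its edges, and minima $\phi=-3/2$ at its vertices. All are nondegenerate. Since $1+\phi=4\prod\cos(\theta_j/2)$, the set $\phi>-1$ consists of lattice translates of the smaller hexagon $|\theta_j|<\pi$, and the set $\phi<-1$ consists of the triangles between them. Each saddle is a corner of two of these smaller hexagons, and its two unstable branches for $V$ end at their two different centers.

It follows that the basin $B$ of the origin under $V$ is bounded, and that $\partial B$ consists of stable manifolds of saddles together with minima. We call a point of $\partial B$ where $V\neq0$ a \emph{wall point}. Near it, $\partial B$ is an analytic arc with $B$ on one side and a translate of $B$ on the other. The \emph{cell} is $\sC=B\times(-\pi/2,\pi/2)$. For $\eta=0$ it is the usual hexagonal prism; otherwise its walls are curved.

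Every nonconstant orbit of $V$ in $B$ crosses the closed curve $\Gamma=B\cap\{\phi=0\}$ once. Let $s$ be the time along $V$ measured from $\Gamma$, let $\sigma\in\Gamma$ be the crossing point, and set $\rho=\exp(-\int_0^s\phi\,ds)$. Along $X_0$ we have $\dot s=\sin z$, so
\[
\sigma\quad\text{and}\quad \psi=\rho\cos z
\]
are first integrals. For fixed $\sigma$, the function $-\ln\psi$ is strictly convex and proper in $(s,z)$. Thus each value $0<\psi<1$ gives a closed streamline encircling $\Gamma$. It rises through $z=0$ exactly once, so the annulus
\[
\sA=B\cap\{\phi<0\}
\]
is a transversal. By \eqref{flux} and \eqref{det}, $J$ is a nonzero multiple of
\begin{equation}\label{Phi}
\Phi(p)=\oint_{\gamma_p}D\sin^2z\cos z\,dt=2\int_{c<1}D\,c\sqrt{1-c^2}\,ds,\qquad c=\psi/\rho .
\end{equation}
We define $\sK\subset\sC$ to be the union of the streamlines through all closed level curves of $\Phi$ in $\sA$ on which $d\Phi\ne0$. It is open and does not depend on the waveform.

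The function $\Phi$ is analytic and positive on $\sA$, and tends to zero at $\Gamma$, where $\psi=1$. Fix $\psi_0<1$ and a positive regular value smaller than the minimum of $\Phi$ on $\psi=\psi_0$. Its level set in $\psi_0<\psi<1$ is compact and separates the two boundary circles, so one component winds around $\Gamma$. Hence $\sK$ contains \emph{toroidal shells}, tubes about $\Gamma$ that are arbitrarily close to it.

At the other end of $\sA$, the flux does not tend to a constant.

\begin{lemma}\label{wall}
Both $\Phi$ and $V\cdot\nabla\Phi$ extend continuously to $\partial B$, where $\Phi$ is the time integral in \eqref{Phi} over $-\infty<t<\infty$. At the saddles $\Phi=0$, and at the vertices $\Phi=3\pi/8$.
\end{lemma}

\begin{proof}
On $\sA$ we have $V\cdot\nabla=-\phi\,\psi\,\partial_\psi$, so \eqref{Phi} gives
\[
V\cdot\nabla\Phi(p)=\phi(p)\oint_{\gamma_p}D\cos2z\cos z\,dt .
\]
Both integrands are bounded by $D\cos z$. By the symmetry $(z,t)\to(-z,-t)$ it is enough to treat the upper half of $\gamma_p$, along which $\phi$ increases. Put $\tanh\zeta=\sin z$, so that $\dot\zeta=-\phi$ and $\cos z=\operatorname{sech}\zeta$. Let $p\to p_0\in\partial B$, and note that $\phi\le-1$ on all of $\gamma_{p_0}$.

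While $\phi\le-1/2$ we have $\zeta\ge t/2$. The duration of this stage tends to infinity, and its contribution tends to the integral over $\gamma_{p_0}$ by dominated convergence. The stage $|\phi|\le1/2$ begins with $\zeta\to\infty$ and lasts a bounded time, so it contributes $o(1)$. In the last stage, $\cos z\,dt\le2|dz|$. Since $|\dot\zeta|\le3$, the time taken to descend to any fixed height tends to infinity. The horizontal position at that height therefore tends to the origin, where $D=0$, and this stage also contributes $o(1)$.

Over a critical point the orbit is vertical, and $\Phi=(\pi/2)D/|\phi|$. Finally, $D=0$ at a saddle and $D=9/8$ at a vertex.
\end{proof}

We also need test functions that straddle a wall. The \emph{axes} are the vertical lines through the maxima of $\phi$; every roll leaves them invariant.

\begin{lemma}\label{test}
Let $G(\xi)$ be smooth and supported near a wall point. Set $g=G(p)$ on $\gamma_p$ for $p$ in the support, and $g=0$ elsewhere. Then $g$ is smooth off the axes, and its gradient in the variables $(\xi,\zeta)$ is integrable with respect to volume.
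\end{lemma}

The proof is in Appendix \ref{passage}.

\section{Tori and Transport}\label{results}

\subsection{The Trapped Set}

Let $S_T(n)$ be the set of points of $\sC$ whose first $n$ iterates lie in $\sC$. We write $|\cdot|$ for volume and $\triangle$ for symmetric difference.

\begin{theorem}\label{main}
For every tilt and every waveform with $a=(1,1,1)$ and $\kappa\neq0$, the following hold.
\begin{itemize}
\item[(a)] $0<|\sK|<|\sC|$.
\item[(b)] If $T^2n_T\to\infty$ and $n_T\le T^{-N}$ for some $N$, then $|S_T(n_T)\,\triangle\,\sK|\to0$ as $T\to0$.
\item[(c)] As $T\to0$ outside a thin set, $|S_T(\infty)\,\triangle\,\sK|\to0$, and analytic quasiperiodic invariant tori fill $S_T(\infty)$ up to volume $o(1)$.
\end{itemize}
\end{theorem}

\begin{proof}
The toroidal shells give $|\sK|>0$. By Lemma \ref{wall}, $\Phi$ is $C^1$ and nonconstant along a wall, so some wall point $p_0$ has $V\cdot\nabla\Phi\neq0$. Call such a point \emph{regular}. Near it, choose coordinates $(s,\nu)$ with $V=\partial_s$ and $B=\{\nu>0\}$. The level curves $\Phi=h$ are graphs $s=s(h,\nu)$, continuous up to $\nu=0$. They are not closed in $\sA$, which proves (a).

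Finitely many shells cover $\sK$ up to arbitrarily small volume. Proposition \ref{tori}(i) thus gives $|\sK\setminus S_T(n_T)|\to0$. Next take countably many shells covering $\sK$, with thin sets $E_j$. Choose $\delta_j$ so that $|E_j\cap(0,\delta)|\le2^{-j}\delta^j$ for $\delta\le\delta_j$. Then $\bigcup_j E_j\cap(0,\delta_j)$ is thin, and outside it tori contained in $\sC$ cover $\sK$ up to $o(1)$. Since $S_T(\infty)\subset S_T(n_T)$, it remains only to show that $S=S_T(n_T)$ satisfies $|S\setminus\sK|\to0$.

\emph{Near invariance.} The map $f_T$ sends $S_T(n+1)\setminus S_T(n+2)$ into $S_T(n)\setminus S_T(n+1)$. These disjoint sets therefore have nonincreasing volumes, the $n$th being at most $|\sC|/n$. Also $f_T(S_T(n_T+1))\subset S\cap f_T(S)$. Hence $|f_T(S)\triangle S|\le2|\sC|/n_T$, and
\begin{equation}\label{inv}
\int_S(g\circ f_T-g)=o(T^2)\qquad\text{for every bounded measurable }g .
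\end{equation}
Let $m\ge0$ be any weak-$*$ limit point of the indicator of $S$ as $T\to0$. It vanishes outside $\sC$, and we must show that it vanishes almost everywhere on $\sC\setminus\sK$. Dividing \eqref{inv} by $T$ gives $\int m\,X_0\cdot\nabla g=0$ for smooth compactly supported $g$. Thus $m$ is constant on streamlines, and we regard it as a function on $\sA$.

\emph{The flux identity.} Let $G$ be smooth, with compact support either in $\sA$ or near a wall point, and extend it along streamlines to $g$. Put $\tilde f_T=\exp(-TX_0)\circ f_T$, so that $g\circ f_T=g\circ\tilde f_T$. In the variables $(\xi,\zeta)$ the fields $u_j=-(s_j\tanh\zeta\,Mk_j,\ c_j)$ are bounded with all derivatives. Hence $\partial_T\tilde f_T=2TX_1+O(T^2)$ uniformly, and off the axes
\[
\frac{g\circ f_T-g}{T^2}=\frac1{T^2}\int_0^T(\nabla g\circ\tilde f_t)\cdot\big(2tX_1+O(t^2)\big)\,dt .
\]
Here $\nabla g\in L^1$ by Lemma \ref{test}, and $\tilde f_t$ preserves volume and tends to the identity. The right side therefore tends to $X_1\cdot\nabla g$ in $L^1$, and \eqref{inv} gives $\int m\,X_1\cdot\nabla g=0$. Integrate first along streamlines and use \eqref{ham}. We find that $dG\wedge d\Phi$ is integrable on $\sA$ and
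\begin{equation}\label{weak}
\int_\sA m\;dG\wedge d\Phi=0 .
\end{equation}
With $G$ supported in $\sA$, this says that $m$ is locally a function of $\Phi$ wherever $d\Phi\ne0$.

\emph{The wall.} Near a regular wall point $p_0$ we thus have $m=m(h)$ on the graphs $s=s(h,\nu)$. Choosing $G=s$ near $p_0$ shows that $\partial_\nu\Phi$ is integrable there. Now take $G=\chi(s)\beta(\nu/\delta)$, where $\chi\ge0$ is a narrow bump positive at $p_0$, and $\beta$ is a bump with $\beta(0)=1$. Then \eqref{weak} reads
\[
\iint_{\nu>0} m\,\chi'(s)\,\beta(\nu/\delta)\,\partial_\nu\Phi\;ds\,d\nu
=\iint_{\nu>0} m\,\chi(s)\,\delta^{-1}\beta'(\nu/\delta)\,\partial_s\Phi\;ds\,d\nu .
\]
As $\delta\to0$ the left side tends to zero. After the substitution $h=\Phi$, the right side tends to $\pm\int m(h)\chi(s(h,0))\,dh$. Since $m\ge0$, it vanishes almost everywhere near $p_0$.

Finally, discard the critical values of $\Phi$ in $\sA$, and its values at points of $\partial B$ that are not regular wall points. These form a null set by Sard's theorem, and their preimage is null because $\Phi$ is analytic and nonconstant. Any remaining level curve that is not closed accumulates on $\partial\sA$. It cannot accumulate on $\Gamma$, so it does so at a regular wall point. Propagating $m=0$ along such curves gives $m=0$ almost everywhere outside $\sK$.
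\end{proof}

The scale $T^{-2}$ in (b) is sharp. After the first averaging step of Appendix \ref{normal}, the streamline label changes by $O(T^2)$ per iterate on compact subsets of $\sA$. Hence $|S_T(n_T)|\to|\sC|$ if $T^2n_T\to0$.

\subsection{Linked Families}

Call a shell \emph{poloidal} if its level curves bound disks in $\sA$. Its tori are tubes about a streamline, so they are linked with the toroidal shells close to $\Gamma$.

\begin{theorem}\label{linked}
There is $\eta_0>0$ such that for $|\eta|<\eta_0$ the set $\sK$ contains six disjoint poloidal shells, permuted by rotation through $60^\circ$. Thus for small $T$ outside a thin set, $f_T$ has six poloidal families of tori linked with a toroidal family, and the volume of each family is bounded below independently of $T$.
\end{theorem}

\begin{proof}
Closed regular level curves persist under small changes of $\eta$, so let $\eta=0$. Consider the sector of $\sA$ between the rays through two adjacent saddles. We show that $\Phi\le3\pi/8$ on its boundary, and that $\Phi>3\pi/8$ somewhere on the ray through its vertex. By symmetry, each estimate may be made on any convenient edge or ray. Write $b=\cos(y/2)$, and note that $\Phi=\oint(D/|\phi|)\sin^2z\,|dz|$.

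On the edge $x=2\pi/\sqrt3$ we have $\frac12\le b\le1$, $D=1+b^2-2b^4$ and $|\phi|=1+2b-2b^2$. Thus
\[
3|\phi|-4D=(2b-1)^2(2b^2+2b-1)\ge0,
\]
and $\Phi\le3\pi/8$ there.

On the ray $y=0$, put $q=\cos(\sqrt3x/2)$. Then $\phi=1+2q$, $D=1-q^2$ and $dq/ds=\frac32(1-q^2)$. Hence, with $\Psi$ a constant multiple of $\psi$,
\[
\Phi=\frac43\int_{c<1}c\sqrt{1-c^2}\,dq,\qquad c=\frac{\Psi}{(1-q)(1+q)^{1/3}},\qquad |q|<1 .
\]
The integrand is at most $\min(c,\frac12)$. If $\Psi\ge\frac13$, then $c<1$ forces $q<\frac34$. If $\Psi\le\frac13$, then $c\le\frac13$ on $[-\frac34,0]$, since the denominator is log-concave and at least one at both ends. In either case the integral is at most $\frac78$, so $\Phi\le\frac76<3\pi/8$.

On the ray $x=0$ we have $-\frac12<b<1$, $\phi=2b^2+2b-1$, $D=(1-b^2)(1+2b^2)$ and $db/ds=\frac12(1-b^2)(1+2b)$. The streamlines are
\[
r(b)\cos z=\Psi_1,\qquad r(b)=\frac{(1-b)(1+2b)^2}{1+b},
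\]
in the notation of \cite{MJM}. Where $\phi>0$ we have $D/\phi\ge1-b^2\ge\frac49r$. Where $\phi<0$,
\[
\frac D{|\phi|}-\frac34=\frac{(1+2b)^2(1+2b-2b^2)}{4|\phi|}\ge-\frac r8 .
\]
Indeed, this is positive for $b\ge0$, while for $b<0$ we have $|\phi|\ge1$, $(1+2b)^2\le r$ and $1+2b-2b^2\ge-\frac12$. Adding the rising and falling branches gives, as $\Psi_1\to0$,
\[
\Phi\ge\int_{\cos z>\Psi_1/\max r}\Big(\frac34+\frac{\Psi_1}{4\cos z}\Big)\sin^2z\,dz
=\frac{3\pi}8+\frac{\Psi_1}2\ln\frac1{\Psi_1}+O(\Psi_1)>\frac{3\pi}8 .
\]

Choose a regular value $h$ between $3\pi/8$ and the maximum on this ray. The component of $\{\Phi>h\}$ containing a maximizer has compact closure inside the sector. Its outer boundary is the required level curve.
\end{proof}

These shells enclose a streamline in the plane $x=0$ that maximizes
\[
\Phi=4\int_{c<1}\frac{1+2b^2}{1+2b}\,c\sqrt{1-c^2}\,db,\qquad c=\Psi_1/r(b).
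\]
This suggests a selection rule for the core streamline, located numerically at $\Psi_1\approx0.3868$ in \cite{MJM}. We do not evaluate the maximizer here.

\subsection{Long Switching Times}

There is no largest switching time at which tori exist.

\begin{theorem}\label{slow}
Let $|\eta|\neq30^\circ$, and let $f_T$ be the blinking roll map with equal times. There are $T_*>0$ and $\varsigma\in\{\pm1\}$ with the following property. For every positive integer multiple $T_0$ of $T_*$, and all small $\ep>0$ outside a thin set, the map with $T=T_0(1+\varsigma\ep^2)$ has a positive volume of invariant two-tori.
\end{theorem}

\begin{proof}
Roll $j$ conserves $\psi_j=\sin\theta_j\cos z$. Its orbits with $\psi_j\ne0$ have period $\Pi(\psi_j)$, where $\Pi(\psi)=4\mathbf K(\sqrt{1-\psi^2})$ and $\mathbf K$ is the complete elliptic integral of the first kind. The function $\Lambda=-\Pi'/\Pi$ is analytic for $0<|\psi|\le1$ and has the sign of $\psi$, and $|\Lambda|\to\infty$ as $\psi\to0$.

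\emph{Scaling.} Call $\xi^0$ \emph{resonant} if the three periods $\Pi(s_j)$ have a common integer multiple $T_*$. In this proof $s_j$, $c_j$ and $\Lambda_j=\Lambda(s_j)$ are evaluated at $\xi^0$. Write $T_0=m_j\Pi(s_j)$ with integers $m_j$. The time-$T$ map of roll $j$ equals the time-one map of $(T-m_j\Pi(\psi_j))u_j$. After the substitution $(\xi,z)\to(\xi^0+\ep^2\xi,\ \ep z)$, this field is analytic in $\ep$ and equals $\ep T_0Y_j+O(\ep^3)$, where
\[
Y_j=-t_j\,(s_jz\,Mk_j,\ c_j),\qquad t_j=\varsigma+\Lambda_j\big(c_j\,k_j\cdot\xi-\tfrac12s_jz^2\big).
\]
The rescaled map is thus near the identity. By \eqref{magnus}--\eqref{det}, its mean field is $T_0\sum Y_j$, and its flux is a nonzero multiple of
\begin{equation}\label{resflux}
\oint t_1t_2t_3\,z^2\,dt .
\end{equation}
By Proposition \ref{tori}, it is enough to find one resonant point for which \eqref{resflux} has a closed regular level curve.

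\emph{Choice of the point.} Start on the center line $\theta_3=\pi/2$ of the third roll, where $s_2=-c_1$ and $c_2=-s_1$. Put
\[
n_i=\Lambda_ic_i^2\;k_i\cdot Mk_3,\qquad i=1,2 .
\]
The product $n_1n_2$ has the sign of $s_1s_2(1-3\tan^2\eta)$, and $|n_1/n_2|\to\infty$ as $\theta_1\to0$. A small $\theta_1\neq0$ of suitable sign therefore gives a point $\xi^*$ with $n_1n_2<0$ and $n_1+n_2\ne0$. Set $\varsigma=-\operatorname{sgn}(n_1+n_2)$.

The Jacobian of $(\theta_1,\theta_2)\mapsto\big(\ln[\Pi(s_i)/\Pi(s_3)]\big)_{i=1,2}$ at $\xi^*$ is $\Lambda_1c_1\Lambda_2c_2\neq0$. Resonant points are those where both ratios are rational, so they are dense near $\xi^*$. We let $\xi^0\to\xi^*$ through resonant points with $c_3\ne0$.

\emph{The level curves.} Use the coordinates $v_i=c_it_i/c_3$ for $i=1,2$, and $Z=z/c_3$. On bounded sets $t_1$, $t_2$ and $t_3-\varsigma$ are $O(c_3)$. The field $\sum Y_j$ converges there, with all derivatives, to
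\[
\dot v_i=-\varsigma n_iZ,\qquad \dot Z=-(v_1+v_2+\varsigma).
\]
With $\omega^2=|n_1+n_2|$ and constants $y$ and $R$, its solutions are
\[
v_1=-\tfrac\varsigma2+y+n_1R\cos\omega t,\qquad v_2=-\tfrac\varsigma2-y+n_2R\cos\omega t,\qquad Z=\varsigma\omega R\sin\omega t .
\]
For $R>0$ they cross $Z=0$ twice, transversely. The field $\sum Y_j$ is reversed by $Z\to-Z$, so its nearby orbits are also closed. After division by $\varsigma c_3^4$, the integral \eqref{resflux} converges smoothly to $\oint v_1v_2Z^2dt$, which is a positive multiple of
\[
R^2\big(1-4y^2-|n_1n_2|R^2\big).
\]
This has a nondegenerate maximum at $y=0$, $R^2=1/(2|n_1n_2|)$. The maximum and the closed level curves around it persist for $\xi^0$ close to $\xi^*$.
\end{proof}

For fixed $T_0$ these tori enclose an invariant region of volume of order $\ep^5$. This rules out ergodicity, although the region would be easy to miss on a numerical grid.

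\subsection{Ballistic Transport}\label{transport}

Unequal activation times can open the toroidal family into infinite tubes. Let $\ave{r^2(n)}$ be the mean square horizontal displacement after $n$ iterates, averaged over a periodic cell.

\begin{theorem}\label{ballistic}
Suppose $a_1>a_2+a_3$. For every tilt there is $c>0$ such that, for small $T$ outside a thin set, a volume at least $c$ in each periodic cell drifts parallel to the first roll with speed at least $cT^2$ per iterate. In particular $\ave{r^2(n)}\asymp n^2$ as $n\to\infty$.
\end{theorem}

\begin{proof}
At a critical point of $\phi$, the three products $a_js_j$ have a common value $\mu$. If also $\phi=0$, then
\[
a_1=|(\mu,a_1c_1)|\le|(\mu,a_2c_2)|+|a_3c_3|\le a_2+a_3,
\]
which is false. Thus zero is a regular value. Work modulo the period $4\pi/\sqrt3$ in $x$. Since $\phi>0$ on $y=0$ and $\phi<0$ on $y=\pi$, some component $\Gamma$ of $\{\phi=0\}$ winds once around this cylinder.

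The construction of toroidal shells in \S\ref{geometry} uses only a neighborhood of $\Gamma$ and the positivity of $D$, so it applies here. On the tori of Proposition \ref{tori}(ii), a circuit of the first angle leaves $x$ unchanged, and a circuit of the second changes it by $\pm4\pi/\sqrt3$. Hence
\[
x_n-x_0=\pm\tfrac{4\pi}{\sqrt3}\,\big(T^2\omega_2+O(T^3)\big)\,n+O(1).
\]
The upper bound on $\ave{r^2(n)}$ holds because the velocity is bounded.
\end{proof}

\section{Discussion}

A single function, the integral \eqref{Phi}, organizes the rapidly switched K\"uppers-Lortz state. The waveform enters the leading drift only through the factor $\kappa$, which explains, for small $T$, the similarity between overlapping and instantaneous switching reported in \cite{MJM}. The limit is singular: the steady hexagonal flow traps the whole cell, while arbitrarily rapid switching releases a fraction tending to $1-|\sK|/|\sC|>0$.

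Several questions remain. Our results are asymptotic and give no numerical threshold for $T$. We do not know whether the thin sets can be removed, whether Theorem \ref{linked} holds for all tilts, or whether Theorem \ref{slow} holds at $\pm30^\circ$. We have also not shown that the escaping tracers are chaotic or diffusive. That would seem to require control of repeated jumps of $\Phi$ at the walls.

\appendix

\section{Appendix: Passage Near a Wall}\label{passage}

Here we prove Lemma \ref{test}. Off the axes and the translates of $\Gamma\times\{0\}$, every orbit of $X_0$ crosses $\{z=0,\ \phi<0\}$ transversely at a unique point. Since $g=0$ near those translates, it is smooth off the axes.

Let $p$ be in the support of $G$, at a small distance $\nu$ from the wall. We estimate $\nabla g$ on the upper half of $\gamma_p$; the lower half is symmetric. Because $g$ is a first integral,
\[
|\nabla g(\gamma_p(t))|\le C\,\big\|\big(d\exp(tX_0)(p)\big)^{-1}\big\|,\qquad X_0=(V\tanh\zeta,\,-\phi).
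\]
At a saddle $\nabla\cdot V=1$, so the eigenvalues of $dV$ are $-\lambda$ and $1+\lambda$ with $\lambda>0$. At a maximum $dV=-\frac32M$, whose eigenvalues have real part $-\frac32$.

Fix small neighborhoods of the saddle and of the maximum approached by $\gamma_p$. Below, $\epsilon$ denotes quantities that can be made arbitrarily small by shrinking them. The half orbit spends times $t_1$ and $t_2$ over these neighborhoods. It spends a bounded time elsewhere, and a bounded time below any fixed value of $\zeta$. The distance from the stable manifold grows at a rate of at least $1+\lambda-\epsilon$. The coordinate $\zeta$ rises at a rate near $1$ and returns to zero at a rate near $3$. Hence
\[
t_1\le\frac{\ln(1/\nu)}{1+\lambda-\epsilon}+C,\qquad t_2\le\big(\tfrac13+\epsilon\big)t_1+C .
\]
Over either neighborhood, for large $\zeta$, the matrix $dX_0$ is within $\epsilon$ of the constant matrix $\operatorname{diag}(dV,0)$. Gronwall's inequality gives
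\[
|\nabla g|\le Ce^{(\lambda+\epsilon)t_1+(3/2+\epsilon)t_2}\le C\nu^{-\frac{\lambda+1/2}{\lambda+1}-\epsilon}.
\]
For small $\epsilon$ this power of $\nu$ is integrable. The period is $O(\ln(1/\nu))$ and the volume element is $|\phi(p)|\,dp\,dt$, so $\nabla g\in L^1$. \qed

\section{Appendix: Normal Form}\label{normal}

We work on a slightly enlarged shell. For any $N$, matching Taylor coefficients gives
\[
f_\ep=\exp(\ep X)+O(\ep^{N+2}),\qquad X=\sum_{k=0}^N\ep^kX_k .
\]
Comparing Jacobians order by order shows that each $X_k$ is divergence free. Put $\vt_1=t/P$ modulo one, so that $X_0=P^{-1}\partial_{\vt_1}$ and $\vol=P\,d\vt_1\wedge\varpi$. An overbar denotes the average over $\vt_1$.

The equation $[X_0,Y]=X_k-\bar X_k$ has an analytic solution of mean zero: integrate first the components along $\Sigma$, and then the $\vt_1$ component. The divergence of $Y$ is constant along $X_0$ and has mean zero, so it vanishes. Conjugating successively by the flows of the fields $\ep^kY$, which preserve volume, makes $X$ independent of $\vt_1$ through order $N$. Higher orders go into the remainder.

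The field now projects to a field $\ep v_\ep$ on $\Sigma$ that preserves $P\varpi$, so $\iota_{v_\ep}(P\varpi)$ is closed. Its integral around the annulus is proportional to the flux of $X$ through a level torus. The original flux is zero because the torus bounds a compact region, and the conjugations preserve this at every order. The form is therefore $dh$ for an analytic function $h$, and $h=J+O(\ep)$ by \eqref{ham}. One iterate of $f_\ep$ changes $h$ by $O(\ep^{N+2})$. This proves Proposition \ref{tori}(i).

Let $\vt_2$ be the normalized time of $v_\ep$ along the level curves of $h$. Then $X$ has the form
\[
\dot\vt_1=\omega_0(\vt_2,h,\ep),\qquad\dot\vt_2=\ep\,\omega_2(h,\ep),\qquad\dot h=0,
\]
with $\omega_0>0$ and $\omega_2\neq0$ at $\ep=0$. Let $\omega_1$ be the mean of $\omega_0$ over $\vt_2$, and replace $\vt_1$ by
\[
\vt_1-\frac1{\ep\,\omega_2}\int_0^{\vt_2}(\omega_0-\omega_1)\,d\vt_2 .
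\]
This shear preserves the volume form, whose density in $(\vt,h)$ is bounded above and below.

Let $I$ be the range of $h$, and put $y=(h,\ep)$ and $Q_0=I\times[\delta,2\delta]$. On the complex $\delta^3$-neighborhood of $\mathbb T^2\times Q_0$, the shear has imaginary part $O(\delta)$ and spatial derivatives $O(1/\delta)$. On that neighborhood, for small $\delta$, the map becomes
\begin{equation}\label{nf}
(\vt,h)\mapsto(\vt+\Omega_0(y)+U_0,\ h+W_0),\qquad\Omega_0=(\ep\omega_1,\ \ep^2\omega_2),\qquad|U_0|,|W_0|\le\delta^N .
\end{equation}
For real $\ep$, every torus $C^1$-close to a torus $h=\text{const}$ meets its image. Otherwise one of two regions of equal volume would lie strictly inside the other.

\section{Appendix: Constructing the Tori}\label{kam}

We prove Proposition \ref{tori}(ii) by Arnold's scheme of truncation and parameter exclusion \cite{Arnold}, using the intersection property as in \cite{Russmann,SM}. We give the details because the domain and both frequencies in \eqref{nf} shrink with $\delta$.

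Fix an integer $m\ge4$, take $N=1000m$, and let $\delta$ be small. Put
\[
L_0=\delta^{-m},\qquad L_{n+1}=L_n^{3/2},\qquad \ell_0=\delta^3,\qquad\ell_{n+1}=\ell_n-4/L_n>\delta^3/2 .
\]
We construct decreasing compact sets $Q_n$ and conjugate real analytic maps $f_n=(\vt+\Omega_n+U_n,\ h+W_n)$ such that
\begin{equation}\label{ind}
|U_n|,|W_n|\le L_n^{-1000}\quad\text{for}\quad|\operatorname{Im}\vt|<\ell_n,\quad\operatorname{dist}(y,Q_n)<L_n^{-36}.
\end{equation}
The frequencies obey $\Omega_{n+1}=\Omega_n+\ave{U_n}$, where brackets denote the mean over $\vt$. By Cauchy's estimates, $\Omega_n-\Omega_0=O(L_0^{-900})$ in $C^2$ on the neighborhood of $Q_n$ of half this radius.

\emph{The inductive step.} Write $L=L_n$ and $\epsilon=L^{-1000}$, and define
\[
Q_{n+1}=\{y\in Q_n:\ \operatorname{dist}(k\cdot\Omega_n(y),\mathbb Z)\ge L^{-50}\ \text{ for }k\in\mathbb Z^2,\ 0<|k|\le L^2\}.
\]
On the complex $L^{-53}$-neighborhood of $Q_{n+1}$ we have $|e^{2\pi ik\cdot\Omega_n}-1|\ge L^{-50}$ for these $k$. Let a tilde select the Fourier modes $0<|k|\le L^2$, and solve, with zero means,
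\[
\beta(\vt+\Omega_n)-\beta(\vt)=\tilde W_n,\qquad
\alpha(\vt+\Omega_n)-\alpha(\vt)=\tilde U_n+\beta\,\partial_h\Omega_n .
\]
There are $O(L^4)$ modes, so $|\alpha|,|\beta|\le CL^{104}\epsilon$. After reducing the strip by $1/L$ and halving the radius, their first derivatives are at most $CL^{157}\epsilon$, and the omitted Fourier tails are at most $e^{-L}$.

Put $\Xi_n=\mathrm{id}+(\alpha,\beta)$ and $f_{n+1}=\Xi_n^{-1}\circ f_n\circ\Xi_n$. This is defined on the strip $\ell_{n+1}$ with radius $L^{-53}/4$. In the identity $\Xi_n\circ f_{n+1}=f_n\circ\Xi_n$ the linear terms cancel, apart from the means and the tails. Every other term is bounded by one of the derivative bounds times a displacement $CL^{104}\epsilon$. Thus
\[
|U_{n+1}|,\ |W_{n+1}-\ave{W_n}|\le L^{262}\epsilon^2 .
\]
For real $y$ the intersection property gives a zero of $W_{n+1}(\cdot,y)$, so $|\ave{W_n}|\le L^{262}\epsilon^2$.

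To extend this to complex $y$, expand $\ave{W_n}$ to degree $100$ about any point of $Q_{n+1}$. By \eqref{ind}, the remainder within radius $L^{-53}$ is at most $C\epsilon L^{-1700}$. On polynomials of fixed degree, the supremum norms over a real square and over the complex polydisk of the same radius are equivalent, with a constant independent of the radius. Hence $|\ave{W_n}|\le CL^{262}\epsilon^2$ within the radius $L^{-54}=L_{n+1}^{-36}$. Since $L^{262}\epsilon^2\ll L^{-1500}$, this gives \eqref{ind} for $n+1$.

\emph{The excluded parameters.} Fix $h$. On $Q_n$,
\[
\partial_\ep(k\cdot\Omega_n)=k_1(\omega_1+O(\delta))+k_2\,O(\delta),\qquad
\partial_\ep^2(k\cdot\Omega_n)=k_1\,O(1)+k_2(2\omega_2+O(\delta)).
\]
If $|k_1|\ge\sqrt\delta\,|k_2|$, the first is bounded away from zero, uniformly in $k\neq0$. Otherwise the second is. So, from any interval of $\ep$, each pair consisting of $k$ and an integer removes at most two intervals, of total length $O(L^{-25})$. There are $O(L^6)$ relevant pairs.

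By induction, the slice of $Q_n$ at fixed $h$ has at most $(L_0\cdots L_{n-1})^7\le L_n^{14}$ components. Step $n$ therefore removes length $O(L_n^{14+6-25})$ from it. Thus $Q_\infty=\bigcap Q_n$ satisfies $|Q_0\setminus Q_\infty|\le L_0^{-4}$. Let $I_\ep=\{h:(h,\ep)\in Q_\infty\}$. By Fubini's theorem and Markov's inequality, $|I\setminus I_\ep|\le\delta^m$ for all $\ep\in[\delta,2\delta]$ outside a set of length at most $\delta^m$.

\emph{Convergence and volume.} For $h\in I_\ep$, the maps $\Xi_0\circ\cdots\circ\Xi_n$ converge on the strip $|\operatorname{Im}\vt|<\delta^3/2$ to an analytic embedding of $\mathbb T^2$. It conjugates the dynamics to rotation by $\Omega_\infty=\lim\Omega_n$. This vector is Diophantine, since $\operatorname{dist}(k\cdot\Omega_\infty,\mathbb Z)\ge\frac12L_n^{-50}$ whenever $0<|k|\le L_n^2$.

Each finite composition is injective on $\mathbb T^2\times I_\ep$, and is within $O(L_0^{-800})$ of the identity in $C^1$. The images are compact and converge in the Hausdorff metric to the union of the tori. Measure is upper semicontinuous under such limits, so the tori cover $\mathbb T^2\times I$ up to measure $O(\delta^m)$.

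All of this holds for $\delta\le\delta_m$, where we may take $\delta_m\downarrow0$. On each dyadic interval $[\delta,2\delta]$ use the largest $m$ with $\delta\le\delta_m$. The union of the excluded sets is thin. \qed

\end{document}
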